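\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ninf}[1]{\|#1\|_\infty}
\newcommand{\ncut}[1]{\|#1\|_\square}

\title{Entrywise Optimality and Inference for Quantile Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a low-rank tensor of order $m$ and side $d$ from $n$ random entries under the absolute loss. The noise has scale $\sigma$ and need not have any moment, and an adversary who has seen the data corrupts a fraction $\alpha$ of every slice. We prove that Riemannian sub-gradient descent, with no trimming, smoothing or sample splitting, converges linearly in the sup-norm to the minimax rate $\sigma(\sqrt{d\log d/n}+\alpha)$. This answers two questions of Shen and Xia (2023). The theorem requires $n\ge d^{1+\varepsilon}$ and an entrywise signal-to-noise ratio of order at least $\min\{1,d/\sqrt n\}$. We show that no estimator attains the rate for all $\alpha$ if the first condition is dropped, or if the second fails by more than a logarithmic factor. A polynomial-time initialization works from order $d^{m/2}\log^2d$ entries. We also prove a uniform linear expansion of the iterates, which gives confidence intervals for single entries. The proofs replace leave-one-out sequences by an expansion property of the random graph of entries with small noise.
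\end{abstract}

\section{Introduction}

Trade flows between countries, climate records and ratings collected in several contexts are naturally stored as tensors, and these tensors are often close to having low Tucker rank. They are also incomplete, heavy-tailed and contaminated by gross errors. The questions asked about them usually concern single entries: what is a given missing trade volume, and how reliable is its imputed value? A bound in Frobenius norm does not answer such questions, because it allows a few slices to be estimated badly. One needs a bound in the sup-norm, and ideally the distribution of the error at each entry.

For smooth losses and light-tailed noise this theory exists. It covers matrix completion (Chen et al., 2019), tensor completion (Cai et al., 2020; Ma and Xia, 2024) and generalized latent factor models (Huang and Gu, 2026). It extends to robust PCA when the outliers have random locations and signs (Chen et al., 2021). Its main tool is the leave-one-out argument, which reruns the algorithm without one slice and shows that the trajectory hardly moves. This argument needs a Lipschitz gradient, and it needs the remaining data to be independent of the removed slice.

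Both requirements fail in the robust problem. The sub-gradient of the absolute loss is discontinuous, and an adversary who sees the data makes the slices dependent. Accordingly, most guarantees for this loss are in Frobenius norm (Elsener and van de Geer, 2018; Alquier et al., 2019; Shen et al., 2022). The distribution theory of Chen, Dolado and Gonzalo (2021) for quantile factor models uses a smoothed loss. Wang and Fan (2022) apply leave-one-out analysis to a Huber loss with a large threshold. Their row-wise bound does not vanish with the noise level, and it does not cover arbitrary corruptions.

The closest work is Shen and Xia (2023). They show that Riemannian sub-gradient descent on the absolute loss converges in two phases to the optimal Frobenius rate. Their algorithm trims the iterates in the second phase, and their sup-norm bound remains of the order of the noise level. They reach the optimal sup-norm rate by drawing a fresh sample at every iteration, under Huber's contamination model and from an assumed warm start. They leave open whether the optimal sup-norm rate holds without sample splitting, and whether the iterates stay incoherent without trimming.

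This paper answers both questions. The contributions are as follows.
\begin{enumerate}
\item The untrimmed algorithm, run on one sample, stays incoherent and attains the minimax sup-norm rate (Theorem~\ref{thm:main}). So does every stationary point near the truth. The noise needs no moments, and the corruptions may depend on the sampling pattern and on the noise.

\item The two conditions of this theorem reflect real obstructions (Theorem~\ref{thm:lower}). When the sample is nearly linear in $d$, an adversary can multiply the entrywise cost of corruption by $\log d/\log(n/d)$, the order of the diameter of the observation graph. When the signal is weak, the adversary can multiply it by a factor inversely proportional to the signal-to-noise ratio.

\item A warm start can be computed in polynomial time from the same data (Theorem~\ref{thm:init}). For $m\ge4$, the whole procedure is entrywise optimal down to the sample size and signal strength that are believed necessary for efficient algorithms, up to logarithmic factors.

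\item The iterates have a linear expansion that holds uniformly over all entries (Theorem~\ref{thm:clt}). Their entries are asymptotically normal, without smoothing or debiasing.
\end{enumerate}

Throughout, the order, ranks, incoherence and condition number are treated as constants. Outside the two conditions above, our lower bounds concern large corruption rates. It remains open whether the unsplit algorithm is entrywise optimal there when the corruption is small or independent of the data.

\section{Tensor Model and Adversarial Corruption}

We view a tensor as a real function of $\omega=(\omega_1,\dots,\omega_m)\in[d_1]\times\dots\times[d_m]$, where $m\ge2$. Put $d=\max_kd_k$ and $d^*=\prod_kd_k$, and let $\omega_{-k}$ be $\omega$ with its $k$-th coordinate removed. The symbol $\Av$ denotes the average over all entries, and
\[
\ip XY=\Av(XY),\qquad \|X\|_1=\Av|X|,\qquad \|X\|_2=(\Av X^2)^{1/2}=\|X\|_{\rm F}/\sqrt{d^*}.
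\]
For vectors of bounded length, $\ip\cdot\cdot$ and $|\cdot|$ are the Euclidean inner product and norm. The \emph{slice} $v=(k,i)$ is the set $\{\omega:\omega_k=i\}$, and $\Av_v$ is the average over it. For a set $S$ of slices, let
\[
\mes(S)=\sum_k d_k^{-1}\,\#\{i:(k,i)\in S\}.
\]
An entry $\omega$ of the slice $(k,i)$ \emph{touches} $S$ if $(j,\omega_j)\in S$ for some $j\ne k$.

The signal $T^*$ has Tucker rank $\mathbf r=(r_1,\dots,r_m)$. We write the singular value decomposition of its mode-$k$ matricization as
\[
T^*(\omega)=u_k^*(\omega_k)^\top\Sigma_k\,w_k^*(\omega_{-k}),\qquad \Av(u_k^*u_k^{*\top})=\Av(w_k^*w_k^{*\top})=\Id_{r_k}.
\]
Let $\theta$ and $\kappa\theta$ be the smallest and largest diagonal entries among all the $\Sigma_k$. Thus $\theta$ is the usual signal strength divided by $\sqrt{d^*}$.

\begin{definition}
The tensor $T^*$ is $\mu$-incoherent if $|u_k^*(i)|^2\le\mu r_k$ for all $k$ and $i$.
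\end{definition}

We assume that $T^*$ is $\mu$-incoherent. The coordinates of $w_k^*$ are unit vectors in the tensor product of the spans of the $u_j^*$, $j\neq k$. Hence $|w_k^*|$ and $\ninf{T^*}/\theta$ are bounded in terms of $m,\mathbf r,\mu,\kappa$.

Each entry belongs to the sample $\Omega$ independently with probability $p\in(0,1]$, and $n=pd^*$. The clean observations are $T^*(\omega)+\xi(\omega)$, $\omega\in\Omega$, with $\xi$ independent of $\Omega$. An adversary who knows $T^*$, $\Omega$ and $\xi$ then changes at most $\alpha n/d_k$ observations in each slice of mode $k$, for every $k$. We see the resulting values $Y(\omega)$, $\omega\in\Omega$. For $p=1$ this includes the $\alpha$-fraction sparse model of Shen and Xia (2023). Two quantities appear throughout:
\[
\delta=\sqrt{\frac{d\log d}{n}},\qquad \zeta=\min\Big\{1,\frac d{\sqrt n}\Big\}.
\]
Huber's model with rate $\alpha_0$ is included with high probability, by taking $\alpha=2\alpha_0+C\delta^2$.

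\section{Quantile Tensor Decomposition}

We treat the median case of the quantile loss, that is, the absolute loss
\[
f(T)=\frac1p\sum_{\omega\in\Omega}|T(\omega)-Y(\omega)|,
\]
minimized over tensors of Tucker rank $\mathbf r$.

\subsection{Projected sub-gradient descent without trimming}

Let $\cP_T$ be the orthogonal projector onto the tangent space at $T$ of the manifold of tensors of rank $\mathbf r$, and put $\cP_*=\cP_{T^*}$. The map $\mathrm{HOSVD}_{\mathbf r}$ projects each mode $k$ of a tensor onto the leading $r_k$ left singular vectors of its mode-$k$ matricization.

\medskip\noindent\textbf{Algorithm 1.} Start from $T_0$ of rank $\mathbf r$. For $l=0,1,\dots$, choose any $G_l\in\partial f(T_l)$ and set
\[
T_{l+1}=\mathrm{HOSVD}_{\mathbf r}\big(T_l-\eta_l\,\cP_{T_l}G_l\big).
\]
This is the algorithm of Shen and Xia (2023) with the trimming, the truncation and the sample splitting removed.

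\subsection{Algorithm convergence and entrywise error bound}

For $\sigma>0$ let $\varphi(t)=\min\{1,t/\sigma\}$, and for $\sigma=0$ let $\varphi\equiv1$.

\begin{assumption}[Noise]\label{as:noise}
The variables $\xi(\omega)$ are independent, $\EE\sign\xi(\omega)=0$, and there are $\sigma\ge0$ and $c_0>0$ such that, for all $\omega$ and $t\ge0$,
\[
\min\big\{\PP(0\le\xi(\omega)\le t),\ \PP(-t\le\xi(\omega)\le0)\big\}\ge c_0\varphi(t),\qquad \PP(|\xi(\omega)|\le t)\le\varphi(t).
\]
\end{assumption}

The noise may be asymmetric, and its law may vary between entries. Cauchy noise is allowed, and so is $\xi=0$. The noise condition that Shen and Xia (2023) use for the absolute loss implies Assumption~\ref{as:noise}, with $\sigma=b_1/2$ and $c_0=b_1/(2b_0)$ in their notation.

\begin{assumption}[Sample size and signal strength]\label{as:size}
For some fixed $\varepsilon\in(0,1]$ and $\nu\ge1$, we have $n\ge d^{1+\varepsilon}$ and $\theta\ge\sigma\zeta/\nu$.
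\end{assumption}

Since $\nu$ is arbitrary, the second condition holds whenever the entries of the signal are at least comparable to the noise. From now on, $c$ and $C$ denote positive constants that depend only on $m,\mathbf r,\mu,\kappa,c_0,\varepsilon,\nu$, and $d$ is larger than such a constant.

The convergence rests on a regularity property of single slices. If the error of a slice is large compared with the errors of most slices that cross it, then the sub-gradient on that slice points along its error. The property fails on an exceptional set of slices, but this set is much smaller than the set of inaccurate slices.

\begin{lemma}[Slice-wise regularity of the absolute loss]\label{lem:reg}
Suppose Assumptions~\ref{as:noise} and~\ref{as:size} hold, and fix a constant $C_1\ge1$. With probability at least $1-d^{-10}$, for every set $S$ of slices and every $B>0$ with $\varphi(B)\ge\delta$, there is a set $\cE(S,B)$ of slices with
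\[
\mes\cE(S,B)\le C\delta^{1/2}\mes(S)
\]
and the following property. Let $v=(k,i)\notin\cE(S,B)$, let $y\in\RR^{r_k}$ be a unit vector, and let $0<8b\le t\le B\le C_1\theta$ with $\varphi(t)\ge\delta$. Let $T$ be a tensor, and let $\psi$ be a function on $v$ with Tucker ranks at most $(r_j)_{j\ne k}$, such that
\begin{align*}
|T-T^*-t\ip y{w_k^*}|+\theta\,|\psi-\ip y{w_k^*}|&\le b&&\text{at the entries of $v$ that do not touch $S$},\\
|T-T^*|+\theta\,|\psi-\ip y{w_k^*}|&\le B&&\text{at all entries of $v$}.
\end{align*}
Then, for every adversary and every $G\in\partial f(T)$,
\[
\Av_v(G\psi)\ge\varphi(t)\Big\{c_2-C\frac bt-C\frac Bt\big(\mes(S)+\delta^{1/4}\big)^{1/2}\Big\}-C(\alpha+\delta).
\]
Here $c_2>0$ is a constant, and $C$ may depend on $C_1$.
\end{lemma}

We apply the lemma to the sets of slices whose errors exceed a geometric sequence of thresholds. Each set is smaller than the previous one by a power of $d$, so the sets become empty after a bounded number of thresholds. Shrinking a set of errors by expansion is the idea behind the decoding of expander codes (Sipser and Spielman, 1996). Here the relevant graph consists of the observed entries whose noise is smaller than the current error, since only there can the error flip the sign of a residual.

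\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{as:noise} and~\ref{as:size} hold. There are positive constants $\eta_0,\rho,c_*,C_*,K$ such that the following holds with probability at least $1-d^{-10}$, simultaneously for all adversaries, starting points and choices of sub-gradients. Let $\alpha\le c_*$, put $D_*=C_*\sigma(\alpha+\delta)$, and let $D_0>0$ satisfy
\[
\max\{\ninf{T_0-T^*},D_*\}\le D_0\le c_*\theta .
\]
With step sizes $\eta_l=\eta_0\max\{(1-\rho)^lD_0,\sigma\}$, all iterates of Algorithm 1 are $C$-incoherent, and
\[
\ninf{T_l-T^*}\le K\max\big\{(1-\rho)^lD_0,\ D_*\big\}\qquad\text{for all }l\ge0 .
\]
Moreover, every $T$ of rank $\mathbf r$ with $\ninf{T-T^*}\le c_*\theta$ and $0\in\cP_T\,\partial f(T)$ satisfies $\ninf{T-T^*}\le KD_*$.
\end{theorem}

The step sizes follow the two-phase schedule of Shen and Xia (2023): they decay geometrically to the noise level and then stay constant. For $\sigma>0$, after $O(1+\log(D_0/D_*))$ iterations,
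\begin{equation}\label{eq:rate}
\ninf{T_l-T^*}\le C\sigma\Big(\sqrt{\frac{d\log d}n}+\alpha\Big).
\end{equation}
For a fully observed $d\times\dots\times d$ tensor without corruption, this is $C\sigma d^{-(m-1)/2}\sqrt{\log d}$. The earlier sup-norm bound without sample splitting was of order $\sigma$.

\subsection{Minimax lower bounds}

Let $\cC_\theta$ be the class of $10$-incoherent rank-one tensors with $\theta/2\le\|T\|_2\le10\theta$.

\begin{theorem}\label{thm:lower}
Let $d_1=\dots=d_m=d$ be large, and let the noise be i.i.d.\ $\mathcal N(0,\sigma^2)$. Suppose $N:=n/d\ge C\log d$, $\alpha\in[0,1]$ and $\sigma(\alpha+\delta)\le\theta$. For every estimator $\widehat T$, there are $T^*\in\cC_\theta$ and a randomized adversary such that $\PP(\ninf{\widehat T-T^*}\ge c\varrho)\ge1/4$, in each of the following cases:
\begin{enumerate}
\item[(1)] $\varrho=\sigma(\alpha+\delta)$;
\item[(2)] $\varrho=\sigma\alpha\,\dfrac{\log d}{\log N}$, if $\alpha N\ge C\log d$ and $\theta\ge\sigma d\log d$;
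\item[(3)] $\varrho=\min\Big\{\theta,\ \sigma\alpha\,\dfrac{\sigma\zeta}{\theta\log d}\Big\}$, if $\alpha N\ge C\log d$.
\end{enumerate}
Here $c$ and $C$ depend only on $m$.
\end{theorem}

Part (1) shows that \eqref{eq:rate} is minimax optimal. The other parts show that Assumption~\ref{as:size} is needed once $\alpha\ge\delta$. By (2), the rate \eqref{eq:rate} is unattainable when $n=d^{1+o(1)}$, even for very strong signals. By (3), it is unattainable when $\sigma\alpha\ll\theta\ll\sigma\zeta/\log d$. In particular, the sup-norm rate that Shen and Xia (2023) state for Huber's model down to $n\asymp d\log d$ does not extend, in that whole range, to an adversary who sees the data.

\section{Parameter Selection and Initialization}

\paragraph{Parameter selection.} The step sizes do not involve $\alpha$. They involve $\theta$ and $\sigma$ only up to constant factors, because Assumption~\ref{as:noise} remains true, with a smaller $c_0$, when $\sigma$ is divided by a constant. The initialization uses $\mu$ and a number $B_0\ge r_1\cdots r_m\ninf{T^*}$ with $B_0\le C\theta$.

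\paragraph{Initialization.} We first define a convex set $\cK$ that contains every product $f_1\otimes\dots\otimes f_m$ with $\ninf{f_k}\le1$. Below, $\|\cdot\|_{\rm nuc}$ is the nuclear norm.
\begin{itemize}
\item For even $m$, $X\in\cK$ if $\ninf X\le1$ and the unfolding of $X$ with the first $m/2$ modes as rows has nuclear norm at most $\sqrt{d^*}$.
\item For odd $m$, write $\omega=(i,a,b)$, where $i=\omega_1$ and each of $a\in[N_1]$ and $b\in[N_2]$ collects $(m-1)/2$ modes. Let $X_i\in\RR^{N_1N_2}$ be the vectorized slice $(1,i)$. Then $X\in\cK$ if there is a matrix $Z$ with diagonal entries at most $1$, with $Z\succeq X_iX_i^\top$ for all $i$, and with $\|\widetilde Z\|_{\rm nuc}\le N_1N_2$. Here $\widetilde Z_{(a,a'),(b,b')}=Z_{(a,b),(a',b')}$.
\end{itemize}
In the odd case, $z\otimes x\otimes y$ is certified by $Z=(x\otimes y)(x\otimes y)^\top$. In both cases $\cK$ is symmetric, lies in the unit sup-norm ball, and has a semidefinite description of polynomial size.

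\medskip\noindent\textbf{Algorithm 2.}
\begin{enumerate}
\item Let $\widehat X$ minimize $f$ over $B_0\cK$.
\item Let $u_k^{(0)}$ collect the leading $r_k$ left singular functions of the mode-$k$ matricization of $\widehat X$, with $\Av(u_k^{(0)}u_k^{(0)\top})=\Id$. Put $\widehat\cC=\Av\big(\widehat X\;u_1^{(0)}\otimes\dots\otimes u_m^{(0)}\big)$, viewed as a multilinear form.
\item For $s=0,\dots,L-1$, where $L=\lceil10/\varepsilon\rceil$, and for each slice $v=(k,i)$, solve the linear program
\[
u_k^{(s+1)}(i)\in\arg\min_{\ninf u\le\sqrt{\mu r_k}}\ \sum_{\omega\in\Omega\cap v}\big|Y(\omega)-\widehat\cC\big(u,\ (u_j^{(s)}(\omega_j))_{j\ne k}\big)\big| .
\]
\item Output $T_0(\omega)=\widehat\cC\big(u_1^{(L)}(\omega_1),\dots,u_m^{(L)}(\omega_m)\big)$.
\end{enumerate}

The relaxation for odd $m$ is the Cauchy--Schwarz device of Barak and Moitra (2016) and Allen et al.\ (2015). Robust losses were minimized over such relaxations by d'Orsi et al.\ (2023). Row-wise refinement was used for smooth likelihoods by Chen and Li (2024) and Huang and Gu (2026). The new point is that a bounded number of median regressions on the same corrupted data turns an average error bound into a uniform one.

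\begin{theorem}\label{thm:init}
Suppose Assumptions~\ref{as:noise} and~\ref{as:size} hold, and put $\gamma=(d^{m/2}\log^2d/n)^{1/2}$. For every constant $c'>0$ there is a constant $c''>0$ such that, if
\begin{equation}\label{eq:init}
(\alpha+\gamma)\max\{1,\sigma/\theta\}\le c'',
\end{equation}
then $\ninf{T_0-T^*}\le c'\theta$ with probability at least $1-2d^{-10}$, for all adversaries.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:init} together give \eqref{eq:rate} in polynomial time. For $m\ge4$, condition \eqref{eq:init} implies Assumption~\ref{as:size}, so it is the only requirement besides Assumption~\ref{as:noise}. It asks for $n\gtrsim d^{m/2}\log^2d$ and $\theta/\sigma\gtrsim\alpha+d^{m/4}\log d/\sqrt n$, and it allows $\alpha$ to be a small constant. Up to logarithms, the terms involving $d$ are the thresholds believed necessary for efficient algorithms even without corruption (Barak and Moitra, 2016; Zhang and Xia, 2018).

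\section{Linear Expansion and Asymptotic Normality}

Let $l_1$ be the first index with $(1-\rho)^{l_1}D_0\le D_*$, and let $e_\omega$ be the indicator tensor of the entry $\omega$.

\begin{theorem}\label{thm:clt}
In the setting of Theorem~\ref{thm:main}, suppose that $\sigma>0$, $\alpha\le\delta$ and $\min_kd_k\ge d^\varepsilon$. Suppose that the noise is i.i.d., with a density $h$ on $[-\sigma,\sigma]$ satisfying $|h(t)-h(0)|\le\nu|t|/\sigma^2$. Put
\[
\Lambda=\frac1{2h(0)\,p}\,\cP_*\big(\one_\Omega\sign\xi\big).
\]
With probability at least $1-2d^{-10}$, for all $l\ge l_1+C\log d$,
\[
\ninf{T_l-T^*-\Lambda}\le C\sigma\big(\alpha+d^{-\varepsilon/24}\delta\big).
\]
If, in addition, $\alpha\sqrt{n/d}\to0$ and $\|\cP_*e_\omega\|_{\rm F}^2\ge cd/d^*$, then for such $l$, as $d\to\infty$,
\[
\frac{2h(0)\sqrt p}{\|\cP_*e_\omega\|_{\rm F}}\,\big(T_l(\omega)-T^*(\omega)\big)\ \Longrightarrow\ \mathcal N(0,1).
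\]
The limit is unchanged if $\cP_*$ is replaced by $\cP_{T_l}$, and $2h(0)$ by $(tn)^{-1}\#\{\omega'\in\Omega:|Y(\omega')-T_l(\omega')|\le t\}$ with $t=\sigma\sqrt\delta$.
\end{theorem}

The limiting variance is the one found by Ma and Xia (2024) for least squares, with the noise variance replaced by $1/(4h(0)^2)$, the asymptotic variance of a sample median. The condition on $\cP_*e_\omega$ is their alignment condition. The theorem covers matrices, where it gives entrywise inference for the unsmoothed median factor model with missing data.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Allen, S., O'Donnell, R. and Witmer, D. (2015). How to refute a random CSP. \emph{FOCS}.
\item Alquier, P., Cottet, V. and Lecu\'e, G. (2019). Estimation bounds and sharp oracle inequalities of regularized procedures with Lipschitz loss functions. \emph{Ann. Statist.} 47.
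\item Barak, B. and Moitra, A. (2016). Noisy tensor completion via the sum-of-squares hierarchy. \emph{COLT}.
\item Cai, C., Poor, H. V. and Chen, Y. (2020). Uncertainty quantification for nonconvex tensor completion. arXiv:2006.08580.
\item Chen, L., Dolado, J. and Gonzalo, J. (2021). Quantile factor models. \emph{Econometrica} 89.
\item Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.} 46.
\item Chen, Y., Fan, J., Ma, C. and Yan, Y. (2019). Inference and uncertainty quantification for noisy matrix completion. \emph{PNAS} 116.
\item Chen, Y., Fan, J., Ma, C. and Yan, Y. (2021). Bridging convex and nonconvex optimization in robust PCA. \emph{Ann. Statist.} 49.
\item Chen, Y. and Li, X. (2024). A note on entrywise consistency for mixed-data matrix completion. \emph{JMLR} 25.
\item d'Orsi, T., Nasser, R., Novikov, G. and Steurer, D. (2023). Higher degree sum-of-squares relaxations robust against oblivious outliers. \emph{SODA}.
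\item Elsener, A. and van de Geer, S. (2018). Robust low-rank matrix estimation. \emph{Ann. Statist.} 46.
\item Huang, C. and Gu, Y. (2026). From good starts to optimal inference: generalized latent factor models with missingness and implicit regularization. arXiv:2609.11740.
\item Koch, O. and Lubich, C. (2010). Dynamical tensor approximation. \emph{SIAM J. Matrix Anal. Appl.} 31.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Ma, W. and Xia, D. (2024). Statistical inference in tensor completion. arXiv:2410.11225.
\item Shen, Y., Li, J., Cai, J.-F. and Xia, D. (2022). Computationally efficient and statistically optimal robust low-rank matrix and tensor estimation. arXiv:2203.00953.
\item Shen, Y. and Xia, D. (2023). Quantile and pseudo-Huber tensor decomposition. arXiv:2309.02698.
\item Sipser, M. and Spielman, D. (1996). Expander codes. \emph{IEEE Trans. Inform. Theory} 42.
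\item Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.
\item Tropp, J. (2016). The expected norm of a sum of independent random matrices: an elementary approach. \emph{High Dimensional Probability VII}.
\item Wang, B. and Fan, J. (2022). Robust matrix completion with heavy-tailed noise. arXiv:2206.04276.
\item Zhang, A. and Xia, D. (2018). Tensor SVD: statistical and computational limits. \emph{IEEE Trans. Inform. Theory} 64.
\end{list}}

\appendix

\section{Proofs of Regularity and Convergence}

A tensor has \emph{bounded rank} if its Tucker ranks are at most a constant. Sums and entrywise products of such tensors have bounded rank. The cut norm is
\[
\ncut X=\max\big\{|\ip X{f_1\otimes\dots\otimes f_m}|:\ninf{f_k}\le1\big\}\le\|X\|_1 .
\]
By multilinearity, the maximum is attained at sign vectors. Lemmas~\ref{lem:atoms}--\ref{lem:matrix} in Appendix~\ref{app:tech} are used throughout. We often use $\varphi(at)\le a\varphi(t)$ for $a\ge1$. Assumption~\ref{as:size} also gives
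\begin{equation}\label{eq:snr}
t\zeta/\theta\le C\varphi(t)\qquad\text{for }0<t\le C_1\theta .
\end{equation}

\subsection{The good event}

Put
\[
I=p^{-1}\one_\Omega,\qquad G_*=-I\sign\xi,\qquad W^J=I\,\one\{\xi\in J\}.
\]
The \emph{grid} consists of the numbers $t=\sigma2^{-j}$, $0\le j\le\lceil\log_2n\rceil$. The \emph{grid intervals} are $[0,t]$, $[-t,0]$ and $[-t,t]$ for $t$ in the grid, with $\varphi_J=\varphi(t)$, and $\RR$, with $\varphi_\RR=1$. Thus $\EE W^J\le\varphi_J$. Suppose $\varphi(t)\ge\delta^2$. Then there is a grid value $t'\le t$ with $\varphi(t')\ge\varphi(t)/2$, which we call $t$ \emph{rounded down}. There is also a grid interval $J\supseteq[-t,t]$ with $\varphi(t)\le\varphi_J\le2\varphi(t)$.

For each $k$, fix a set of boundedly many unit vectors $y'\in\RR^{r_k}$ such that every unit $y$ has a $y'$ with $\ninf{\ip{y-y'}{w_k^*}}\le1/4$. The \emph{test functions} of mode $k$ are the constant $1$, the coordinates of $w_k^*$, and the indicators of the sets $\{\pm\ip{y'}{w_k^*}\ge3/4\}$.

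With probability at least $1-d^{-10}$, the following hold for all grid intervals $J$ and all slices $v=(k,i)$.
\begin{itemize}
\item[(E1)] $\ncut{G_*}+\ncut{W^J-\EE W^J}\le C\delta$.
\item[(E2)] $|\Av_v(G_*g)|+|\Av_v((W^J-\EE W^J)g)|\le C\delta$ for all test functions $g$.
\item[(E3)] $|\Av_v(G_*g)|\le C\zeta\,(\Av_v(I|g|))^{1/2}$ for all $g=\otimes_{j\ne k}f_j$ with $f_j:[d_j]\to\{0,\pm1\}$.
\item[(E4)] For $j\ne k$, the operator that sends $g:[d_j]\to\RR$ to $i\mapsto\Av_{(k,i)}((W^J-\EE W^J)\,g(\omega_j))$ has norm at most $C(\delta\sqrt{\varphi_J}+\delta^2)$ between the normalized $L^2$ spaces.
\end{itemize}
Bernstein's inequality gives (E1), with a union bound over at most $2^{md}$ sign patterns. It gives (E2) because each slice has at least $n/d$ observations in expectation.

For (E3), condition on $\Omega$ and apply Hoeffding's inequality with a union bound over at most $3^{md}$ patterns. This gives the bound with $d/\sqrt n$ in place of $\zeta$. The bound with $1$ in place of $\zeta$ follows from $|G_*|\le I$ and $\Av_vI\le2$.

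For (E4), consider the centered $d_k\times d_j$ matrix that counts the $\omega\in\Omega$ with given $(\omega_k,\omega_j)$ and $\xi(\omega)\in J$. Its variance parameter is at most $\varphi_Jn/\min\{d_j,d_k\}$. The operator norm in (E4) is $\sqrt{d_jd_k}/n$ times its spectral norm, so Lemma~\ref{lem:matrix} applies.

We work on this event from now on. By (E2), and by (E3) with Lemma~\ref{lem:atoms}, every slice satisfies
\begin{equation}\label{eq:basic}
\Av_vW^{[-t,t]}\le C\varphi(t)\ \text{ if }\varphi(t)\ge\delta,\qquad |\Av_v(G_*X)|\le C\zeta\ninf X\ \text{ if $X$ has bounded rank}.
\end{equation}

Let $G\in\partial f(T)$ and $\Delta=T-T^*$. Let $G^\circ$ equal $G$ at uncorrupted entries and $I\sign(\Delta-\xi)$ at corrupted ones, and put $H=G^\circ-G_*$. Then $\Av_v|G-G^\circ|\le2\alpha$. Monotonicity of the sub-differential of $|\cdot|$ gives, entrywise and for every $t'\ge0$,
\begin{equation}\label{eq:H}
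\begin{gathered}
H\Delta\ge0,\qquad |H|\le2I\,\one\{|\xi|\le|\Delta|\},\\
H\ge W^{[0,t']}\ \text{ where }\Delta>t',\qquad -H\ge W^{[-t',0]}\ \text{ where }\Delta<-t'.
\end{gathered}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:reg}}

\paragraph{The exceptional set.} Let $J\supseteq[-B,B]$ be a grid interval with $\varphi(B)\le\varphi_J\le2\varphi(B)$, and put $S_j=\{i:(j,i)\in S\}$. For $J'\in\{J,\RR\}$ and $j\ne k$, consider the function
\[
i\mapsto\Av_{(k,i)}\big((W^{J'}-\EE W^{J'})\one_{S_j}(\omega_j)\big).
\]
By (E4) and $\varphi_{J'}\ge\delta$, its mean square is at most $C\delta\varphi_{J'}^2\mes(S)$. Let $\cE(S,B)$ be the set of slices at which one of these functions exceeds $\varphi_{J'}\delta^{1/4}$. Chebyshev's inequality gives $\mes\cE(S,B)\le C\delta^{1/2}\mes(S)$.

Fix $v\notin\cE(S,B)$. Put $a=\mes(S)+\delta^{1/4}$, and let $\one_{\sim}$ indicate the entries of $v$ that touch $S$. Since $\one_\sim\le\sum_{j\ne k}\one_{S_j}(\omega_j)$,
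\begin{equation}\label{eq:touch}
\Av_v(I\one_\sim)\le Ca,\qquad \Av_v(W^{[-B,B]}\one_\sim)\le C\varphi(B)a .
\end{equation}
The entries that do not touch $S$ form a product set. The other entries form a disjoint union of $m-1$ product sets. Apply Lemma~\ref{lem:atoms}, multilinearity and (E3) on each of these sets. For every $X$ of bounded rank on $v$, this gives
\begin{equation}\label{eq:cross}
|\Av_v(G_*X)|\le C\zeta\big(\ninf{X(1-\one_\sim)}+\ninf X\sqrt a\big).
\end{equation}

\paragraph{The lower bound.} Write $G=G_*+H+(G-G^\circ)$, and note that $|\psi|\le C$. The last term contributes at least $-C\alpha$. By (E2), \eqref{eq:cross} applied to $\psi-\ip y{w_k^*}$, and \eqref{eq:snr},
\[
|\Av_v(G_*\psi)|\le C\delta+C\frac\zeta\theta(b+B\sqrt a)\le C\delta+C\varphi(t)\frac{b+B\sqrt a}t .
\]
By \eqref{eq:H} and \eqref{eq:touch}, we have $|\Av_v(H\psi\one_\sim)|\le C\varphi(B)a\le C(B/t)\varphi(t)a$.

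At entries that do not touch $S$, we have $|t\psi-\Delta|\le Cb$ and $|\Delta|\le Ct$. Hence, by \eqref{eq:H} and \eqref{eq:basic},
\[
\Av_v\big(H\psi(1-\one_\sim)\big)\ge t^{-1}\Av_v\big(H\Delta(1-\one_\sim)\big)-C(b/t)\varphi(t).
\]
Take $y'$ close to $y$ as above, and put $A_\pm=\{\pm\ip{y'}{w_k^*}\ge3/4\}$. The function $\ip{y'}{w_k^*}$ is bounded and has mean square one, so $A_+\cup A_-$ covers a fraction at least $c$ of the slice. At entries of $A_\pm$ that do not touch $S$, we have $\pm\Delta\ge t/2-b>t/4$. Let $t'$ be $t/4$ rounded down. Then \eqref{eq:H}, (E2), \eqref{eq:touch} and Assumption~\ref{as:noise} give
\begin{align*}
t^{-1}\Av_v\big(H\Delta(1-\one_\sim)\big)&\ge\tfrac14\Av_v\big((W^{[0,t']}\one_{A_+}+W^{[-t',0]}\one_{A_-})(1-\one_\sim)\big)\\
&\ge c_2\varphi(t)-C\delta-C(B/t)\varphi(t)a .
\end{align*}
Adding the bounds and using $a\le C\sqrt a$ proves the lemma.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

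Let $L=\lceil10/\varepsilon\rceil$, $K_s=\Gamma^sK_0$ and $K=C_4K_L$. We choose, in this order, $\Gamma$ and $C_4$ large, $K_0$ large, $\eta_0$ small, $\rho$ small, $C_*$ large, $c_*$ small and $d$ large. The constants $c$ and $C$ do not depend on these choices. In this proof, $o(1)$ denotes a quantity that the last three choices make smaller than any prescribed positive function of $K$ and $\eta_0$.

Put $D_l=\max\{(1-\rho)^lD_0,D_*\}$ and $\Delta_l=T_l-T^*$. We may assume $C_*(\alpha+\delta)\le1$. Then
\[
\eta_l=\eta_0D_l/\varphi(D_l),\qquad (\alpha+\delta)/\varphi(D_l)\le1/C_*=o(1),\qquad D_l/\theta=o(1).
\]
We prove by induction that
\begin{equation}\label{eq:ind}
\|\Delta_l\|_2\le D_l,\qquad\ninf{\Delta_l}\le KD_l .
\end{equation}
This holds for $l=0$. Assume that it holds up to time $l$. We drop the index $l$ and mark time $l+1$ by a superscript $+$.

For $v=(k,i)$, define
\[
x_v=\Av_v(\Delta w_k^*),\qquad \widetilde w_k=\Sigma_k^{-1}\Av_{i'}\big[u_k^*(i')\,T(i',\cdot)\big],\qquad z_v=\Av_v(G\widetilde w_k),
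\]
where $\Av_{i'}$ averages over the $k$-th coordinate. Bessel's inequality gives $|x_v|\le\ninf\Delta$ and $\Av_i|x_{(k,i)}|^2\le D^2$. By Lemma~\ref{lem:geom}(b),(d),
\begin{equation}\label{eq:rep}
\Delta(\omega)=\sum_k\ip{x_{(k,\omega_k)}}{w_k^*(\omega_{-k})}+O\big(\|\Delta\|_2+\ninf\Delta^2/\theta\big),
\end{equation}
and the remainder is $O(D)$. We have $\widetilde w_k-w_k^*=\Sigma_k^{-1}\Av_{i'}[u_k^*(i')\Delta(i',\cdot)]$. Therefore
\begin{equation}\label{eq:w}
\theta\,|\widetilde w_k-w_k^*|(\omega_{-k})\le C\Big(D+\sum_{j\ne k}|x_{(j,\omega_j)}|\Big)\le CKD .
\end{equation}
Thus the coordinates of $\widetilde w_k$ form a nearly orthonormal basis of the mode-$k$ row space of $T$.

\paragraph{Size of a step.} By \eqref{eq:H} and \eqref{eq:basic}, $\Av_v|G-G_*|\le CK\varphi(D)$. With (E1), this gives $\ncut G\le CK\varphi(D)$. With (E2), \eqref{eq:basic}, \eqref{eq:w} and \eqref{eq:snr}, it gives $|z_v|\le CK\varphi(D)$. Lemma~\ref{lem:geom}(d),(c) then yields
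\begin{equation}\label{eq:step}
\ninf{\eta\cP_TG}\le CK\eta_0D,\qquad \ninf{\Delta^+-\Delta+\eta\cP_TG}\le C(K\eta_0D)^2/\theta=o(D).
\end{equation}
In particular, $\ninf{\Delta^+}\le2KD$.

\paragraph{Frobenius norm.} If $\|\Delta\|_2\le D/2$, then \eqref{eq:step} gives $\|\Delta^+\|_2\le(1-\rho)D$. Otherwise $\|\Delta\|_1\ge\|\Delta\|_2^2/\ninf\Delta\ge D/(4K)$. Let $t'$ be $D/(16K)$ rounded down. By Weierstrass' theorem, there is a polynomial $\chi$ with
\[
\Big(x-\frac1{16K}\Big)_+-\frac{c_0}{16K}\le\chi(x)\le\Big(x-\frac1{16K}\Big)_+\qquad\text{on }[-K,K].
\]
By \eqref{eq:H},
\[
H\Delta\ge D\big\{W^{[0,t']}\chi(\Delta/D)+W^{[-t',0]}\chi(-\Delta/D)\big\}.
\]
The ranks and sup-norms of $\chi(\pm\Delta/D)$ are bounded in terms of $K$. By Lemma~\ref{lem:atoms} and (E1), replacing each $W$ by its expectation changes the average of the right side by $o(\varphi(D)D)$. These expectations lie in $[c_0\varphi(t'),\varphi(t')]$. Hence
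\[
\ip H\Delta\ge c_0\varphi(t')D\Big(\frac1{4K}-\frac3{16K}\Big)-o(\varphi(D)D)\ge cK^{-2}\varphi(D)D .
\]
Next, $|\ip{G-H}\Delta|\le C(\alpha+\delta)KD$. By Lemmas~\ref{lem:atoms} and~\ref{lem:geom}(b), $|\ip G{\Delta-\cP_T\Delta}|\le C\ncut GK^2D^2/\theta$. Both bounds are $o(\varphi(D)D)$. Therefore
\[
\|\Delta-\eta\cP_TG\|_2^2\le D^2\big(1-c\eta_0K^{-2}+CK^2\eta_0^2\big).
\]
For small $\eta_0$ and $\rho$, this and \eqref{eq:step} give $\|\Delta^+\|_2\le(1-\rho)D\le D^+$.

\paragraph{Motion of one slice.} Each coordinate of $\one_v\widetilde w_k$ is tangent at $T$, so $\Av_v((\cP_TG)\widetilde w_k)=z_v$. By \eqref{eq:w} and \eqref{eq:step},
\begin{equation}\label{eq:x}
x_v^+=x_v-\eta z_v+O(K^2D^2/\theta).
\end{equation}
Put $q_v(l)=|x_v(l)|/D_l$ and $S_s(l)=\{v:q_v(l)>K_s\}$. Then $\mes S_s(l)\le m/K_0^2$. For a large constant $C_3$, let $B=C_3KD$ and $\cE_s(l)=\cE(S_s(l),B)$.

Let $s<L$ and $v\notin\cE_s(l)$, and suppose first that $q_v\ge K_{s+1}/2$. By \eqref{eq:rep} and \eqref{eq:w}, Lemma~\ref{lem:reg} applies with
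\[
t=|x_v|,\qquad y=x_v/t,\qquad\psi=\ip y{\widetilde w_k},\qquad b=C_3K_sD .
\]
Here
\[
\frac bt\le\frac{2C_3}\Gamma,\qquad \frac Bt\big(\mes S_s+\delta^{1/4}\big)^{1/2}\le CC_4\Gamma^L\big(K_0^{-1}+\delta^{1/8}\big).
\]
Both are small by the order of our choices. So $\ip y{z_v}\ge c_2\varphi(D)/4$, and
\[
|x_v-\eta z_v|\le t-\eta\ip y{z_v}+\frac{\eta^2|z_v|^2}{2t}\le t-\frac{c_2\eta_0D}4+CK^2\eta_0^2D .
\]
Since $q_v\le K$ and $D^+\ge(1-\rho)D$, we obtain $q_v^+\le q_v-c_2\eta_0/16$ for small $\eta_0$ and $\rho$. If instead $q_v<K_{s+1}/2$, then \eqref{eq:step} gives $q_v^+\le K_{s+1}$. Thus
\begin{equation}\label{eq:drift}
q_v(l+1)\le\max\{q_v(l)-c_2\eta_0/16,\ K_{s+1}\}\qquad\text{for }v\notin\cE_s(l),
\end{equation}
and the same holds at all earlier times.

\paragraph{Entrywise norm.} Put $M=\lceil16K/(c_2\eta_0)\rceil$. Recall that $q_v(0)\le1$ and that $q_v\le K$ up to time $l$. So \eqref{eq:drift} implies, for every $l'\le l+1$,
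\[
S_{s+1}(l')\subseteq\bigcup_{(l'-M)_+\le l''<l'}\cE_s(l'').
\]
Let $\mathfrak m_s=\max_{l'\le l+1}\mes S_s(l')$. Since $\delta^{1/2}\le d^{-\varepsilon/4}(\log d)^{1/4}$,
\[
\mathfrak m_{s+1}\le CM\delta^{1/2}\mathfrak m_s\le d^{-\varepsilon/5}\mathfrak m_s .
\]
Hence $\mathfrak m_L\le md^{-2}<1/d$, and $S_L(l+1)$ is empty. Apply \eqref{eq:rep} at time $l+1$, using $\|\Delta^+\|_2\le D^+$ and $\ninf{\Delta^+}\le2KD$. It gives $\ninf{\Delta^+}\le CK_LD^+\le KD^+$ for large $C_4$. This closes the induction.

Incoherence of the iterates follows from Lemma~\ref{lem:geom}(a). Finally, a stationary point $T$ defines a constant trajectory of Algorithm 1. Take $D_0=c_*\theta$ and let $l\to\infty$ to obtain the last assertion.\qed

\section{Proof of the Lower Bounds in Theorem~\ref{thm:lower}}

\paragraph{A coupling principle.} We use a randomized form of the two-point argument of Chen, Gao and Ren (2018). Suppose $T^0,T^1,\Omega,Y^0,Y^1$ are defined on one probability space, with the following properties.
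\begin{itemize}
\item The triple $(T^0,\Omega,Y^0)$ follows the uncorrupted model, with a random signal independent of the sample and the noise.
\item The law of $(T^1,\Omega,Y^1)$ is within total variation $1/10$ of such a model.
\item With probability at least $9/10$, both signals lie in $\cC_\theta$, $\ninf{T^0-T^1}\ge2\varrho'$, and $Y^0,Y^1$ differ in at most $\alpha N$ entries of each slice.
\end{itemize}
Facing $(T^0,\Omega,Y^0)$, the adversary draws $Y^1$ from its conditional law and reports it if the budget allows. On the event in the third item, an estimator computed from $(\Omega,Y^1)$ is at distance at least $\varrho'$ from one of the two signals. So, in one of the two models, the signal lies in $\cC_\theta$ and the error is at least $\varrho'$ with probability at least $2/5$. Averaging over the signal yields a fixed $T^*$.

If the means of two Gaussian observations differ by at most $\alpha\sigma/2$, a maximal coupling makes them differ with probability at most $\alpha/4$. Suppose the observations are coupled independently in this way and $\alpha N\ge C\log d$. Then Chernoff's bound shows that the budget is respected with probability $1-o(1)$. Below, $c_1$ is a small constant.

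\paragraph{Part (1).} The $d$ tensors $\theta+c_1\sigma\delta\,\one\{\omega_1=i\}$ lie in $\cC_\theta$ and are $c_1\sigma\delta$ apart in the sup-norm. Their Kullback--Leibler divergences equal $c_1^2\log d$, so Fano's inequality gives the bound $c\sigma\delta$. If $\alpha N<C\log d$, then $\alpha\le C\delta$ and we are done. Otherwise apply the principle to $T^0\equiv\theta$ and $T^1\equiv\theta+\alpha\sigma/2$.

\paragraph{Part (2).} By part (1), we may assume $N\le\sqrt d$. Join the slices $(1,\omega_1)$ and $(2,\omega_2)$ by an edge whenever $\omega\in\Omega$. With probability $1-o(1)$, all degrees are at most $2N$. On that event, put
\[
q=\Big\lfloor\frac{\log(d/4)}{\log(2N)}\Big\rfloor,\qquad g(v)=\frac{c_1\alpha\sigma}\theta\big(q-\operatorname{dist}(v,(1,1))\big)_+ ,
\]
and otherwise put $g=0$. The function $g$ is nonzero on at most $(2N)^q\le d/4$ slices. With $U_v$ i.i.d.\ uniform on $[0,1]$, define
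\[
T^0(\omega)=\theta e^{U_{(1,\omega_1)}+U_{(2,\omega_2)}},\qquad T^1(\omega)=T^0(\omega)\,e^{g(1,\omega_1)-g(2,\omega_2)} .
\]
Given $\Omega$, shifting the $U_v$ by $\pm g(v)$ changes their joint law by at most $\sum_vg(v)\le c_1$ in total variation, because $\theta\ge\sigma d\log d$. Distances change by at most one along an edge, so $|T^0-T^1|\le Cc_1\alpha\sigma$ on $\Omega$. Finally, there is a $j$ with $g(2,j)=0$. At the entries with $(\omega_1,\omega_2)=(1,j)$, we have $T^1-T^0\ge c_1\alpha\sigma q$. The principle applies, and $q\ge c\log d/\log N$.

\paragraph{Part (3).} Put $\tau=c_1\min\{1,\alpha\sigma^2\zeta/(\theta^2\log d)\}$. Consider the two models
\[
T^\pm(\omega)=\theta\,u^\pm_{\omega_1}V^\pm_{\omega_2},\qquad u_1^\pm=\pm\tau,\quad u^\pm_i=1\ \ (i>1),
\]
where the $V_j^\pm$, $j\in[d]$, are i.i.d.\ uniform on $[-1,1]$. Both signals lie in $\cC_\theta$ with probability $1-o(1)$. By symmetry, the data in the slice $(1,1)$ have the same law in both models, and we take them to be equal.

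Let $n_j$ and $s_j$ be the number and the sum of the observations with $(\omega_1,\omega_2)=(1,j)$. Given $\Omega$ and the data in the slice $(1,1)$, the $V_j^\pm$ are independent over $j$. Their densities on $[-1,1]$ are proportional to $\exp(\pm t_jx-q_jx^2)$, where
\[
t_j=\theta\tau s_j/\sigma^2,\qquad q_j=\theta^2\tau^2n_j/(2\sigma^2).
\]
With probability $1-o(1)$, for all $j$,
\[
n_j\le C\zeta^{-2}\log d,\qquad |s_j|\le\theta\tau n_j+C\sigma\sqrt{n_j\log d}.
\]
Since $\alpha\sigma\le\theta$, this gives $q_j\le1$ and $|t_j|\le Cc_1\alpha\sigma/\theta$. The two densities are then bounded below and differ by at most $C|t_j|$. The quantile coupling therefore gives
\[
|V_j^+-V_j^-|\le Cc_1\alpha\sigma/\theta\le1/4 .
\]
Outside the slice $(1,1)$, the means differ by at most $Cc_1\alpha\sigma$, and we couple those observations maximally. With probability $1-o(1)$, some $j$ has $V_j^+\ge1/2$. Then $T^+-T^-=\theta\tau(V_j^++V_j^-)\ge\theta\tau/2$ at the entries with $(\omega_1,\omega_2)=(1,j)$. The principle completes the proof.\qed

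\section{Proof of the Initialization Theorem~\ref{thm:init}}

\paragraph{Complexity of $\cK$.} Let $E$ be $\one_\Omega$ multiplied entrywise by independent uniform signs. We claim that
\begin{equation}\label{eq:rad}
\EE\sup_{X\in\cK}\frac1n\sum_\omega E(\omega)X(\omega)\le C\gamma .
\end{equation}
For even $m$, let $\bar N\le d^{m/2}$ be the longer side of the unfolding. By Lemma~\ref{lem:matrix}, the left side is at most $Cn^{-1}\sqrt{d^*}\big(\sqrt{p\bar N\log d}+\log d\big)\le C\gamma$.

For odd $m$, put $\bar N=\max\{N_1,N_2\}\le d^{(m-1)/2}$, and let $E_i$ be the slice $(1,i)$ of $E$, as an $N_1\times N_2$ matrix. Define
\[
M_i\big((a,a'),(b,b')\big)=E_i(a,b)E_i(a',b')\,\one\{(a,b)\ne(a',b')\}.
\]
The Cauchy--Schwarz inequality and $X_iX_i^\top\preceq Z$ give
\[
\Big(\sum_\omega E(\omega)X(\omega)\Big)^2\le d_1\sum_i\operatorname{vec}(E_i)^\top Z\operatorname{vec}(E_i)\le d_1\Big(|\Omega|+N_1N_2\Big\|\sum_iM_i\Big\|\Big).
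\]
The $M_i$ are independent and centered. The row $(a,a')$ of $\EE M_iM_i^\top$ vanishes outside the columns $(a,a')$ and $(a',a)$, and its entries sum to at most $2p^2\bar N^2$. The same holds for $\EE M_i^\top M_i$.

The matrix $M_i$ is obtained from $E_i\otimes E_i$ by deleting a copy of $|E_i|$. The norm of $|E_i|$ is at most its largest row or column sum, which is at most $\|E_i\|^2$. So $\|M_i\|\le2\|E_i\|^2$. Integrating the tail bound in Lemma~\ref{lem:matrix} gives
\[
\big(\EE\max_i\|M_i\|^2\big)^{1/2}\le C(p\bar N\log d+\log^2d).
\]
The second part of that lemma then gives
\[
\EE\Big\|\sum_iM_i\Big\|\le C\big(p\bar N\sqrt{d_1\log d}+p\bar N\log^2d+\log^3d\big).
\]
Since $d_1N_1N_2=d^*$ and $pd^*=n$, the square of the left side of \eqref{eq:rad} is at most $C(\gamma^2+\gamma^4)$. This proves the claim.

\paragraph{Average error.} By Lemma~\ref{lem:atoms}, $T^*\in B_0\cK$. For $\Delta\in B_0\cK-T^*$, put $\ell(\Delta)=\Av\big(I(|\Delta-\xi|-|\xi|)\big)$. Symmetrization, the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) and \eqref{eq:rad} give $\EE\sup_\Delta|\ell-\EE\ell|\le CB_0\gamma$.

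Changing the data at one entry moves the supremum by at most $4B_0/n$. By the bounded differences inequality, with probability at least $1-d^{-10}$, the supremum is at most
\[
CB_0\big(\gamma+\sqrt{d^*\log d}/n\big)\le CB_0\gamma .
\]
The corruptions change $\ell$ by at most $4\alpha B_0$. For $|x|\le2B_0$, Assumption~\ref{as:noise} gives
\[
\EE(|x-\xi|-|\xi|)\ge c_0\int_0^{|x|}\varphi\ge c\,x^2\varphi(B_0)/B_0 .
\]
Since $f(\widehat X)\le f(T^*)$, it follows that
\[
\|\widehat X-T^*\|_2^2\le C\theta^2(\alpha+\gamma)\max\{1,\sigma/\theta\}.
\]
The same bound holds if $\widehat X$ minimizes $f/d^*$ only up to an error $B_0\gamma$.

\paragraph{Uniform error.} Let $\tau_s=\Gamma^s\tau_0$. We choose $\Gamma$ large, then $\tau_0$ small, and then $c''$ so small that $\|\widehat X-T^*\|_2\le\tau_0^3\theta$. As in the proof of Lemma~\ref{lem:geom}(a), $\ninf{\widehat X}\le B_0$ implies $|u_k^{(0)}|\le C$. By Wedin's perturbation theorem, there are rotations $u_k^\circ$ of the $u_k^*$ with $\Av|u_k^{(0)}-u_k^\circ|^2\le C\tau_0^6$. The corresponding core $\cC^\circ$ of $T^*$ satisfies $\|\widehat\cC-\cC^\circ\|_{\rm F}\le C\tau_0^3\theta$. Put
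\[
S_s=\{(k,i):|u_k^{(s)}(i)-u_k^\circ(i)|>\tau_s\},\qquad\text{so that }\mes S_0\le C\tau_0^4 .
\]
Let $B=C_1\theta$ for a large constant $C_1$. We claim that $S_{s+1}\subseteq\cE(S_s,B)$ whenever $\mes S_s\le C\tau_0^4$.

Suppose that $v=(k,i)\in S_{s+1}$ lies outside $\cE(S_s,B)$. Put $u=u_k^{(s+1)}(i)$ and $g=u-u_k^\circ(i)$. On $v$ we can write $\cC^\circ(g,u^\circ_{-k})=t\ip y{w_k^*}$, with $|y|=1$ and $\theta|g|\le t\le\kappa\theta|g|$. On $v$, define
\[
T=\widehat\cC(u,u_{-k}^{(s)}),\qquad\psi=t^{-1}\widehat\cC(g,u^{(s)}_{-k}).
\]
Then
\begin{align*}
T-T^*-t\ip y{w_k^*}&=\widehat\cC(u,u_{-k}^{(s)})-\cC^\circ(u,u^\circ_{-k}),\\
\psi-\ip y{w_k^*}&=t^{-1}\big\{\widehat\cC(g,u_{-k}^{(s)})-\cC^\circ(g,u^\circ_{-k})\big\}.
\end{align*}
So Lemma~\ref{lem:reg} applies with $b=C\tau_s\theta$. We have $b/t\le C/\Gamma$ and
\[
(B/t)(\mes S_s+\delta^{1/4})^{1/2}\le C(\tau_0+\delta^{1/8}/\tau_0).
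\]
Also $\varphi(t)\ge\tau_0\min\{1,\theta/\sigma\}\ge\tau_0(\alpha+\delta)/c''$, because $\delta\le\gamma$. Hence $\Av_v(G\psi)>0$ for every sub-gradient $G$. This means that the objective of the linear program strictly decreases when $u$ moves towards the feasible point $u_k^\circ(i)$. That contradicts the optimality of $u$, and proves the claim.

Consequently $\mes S_{s+1}\le d^{-\varepsilon/5}\mes S_s$ for all $s<L$, and $S_L$ is empty. Therefore $\ninf{T_0-T^*}\le C\Gamma^L\tau_0\theta\le c'\theta$ for small $\tau_0$.\qed

\section{Proof of the Linear Expansion Theorem~\ref{thm:clt}}

We keep the notation of the proof of Theorem~\ref{thm:main} and consider $l\ge l_1$. Then $D=D_*\asymp\sigma\delta$ and $\eta=\eta_0\sigma$. Constants may now depend on $K,\eta_0,C_*$. Put $h_0=2h(0)$ and $\beta=d^{-\varepsilon/3}$. The assumptions give $2c_0\eta_0\le\eta h_0\le\eta_0$ and $\max\{\delta,d_k^{-1/2},D/\theta\}\le C\beta$. Define
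\[
R=\Delta-\Lambda,\qquad R_v=\Av_v(Rw_k^*),\qquad F=H-h_0\Delta .
\]
Note that $\Lambda=-\cP_*G_*/h_0$. By Lemma~\ref{lem:geom}(d), (E1) and (E2), $\ninf\Lambda\le CD$. By Lemma~\ref{lem:geom}(b),(d),
\begin{equation}\label{eq:R}
R(\omega)=\sum_k\ip{R_{(k,\omega_k)}}{w_k^*(\omega_{-k})}+O(\|R\|_1+D\beta).
\end{equation}
All new events below depend only on $(\Omega,\xi)$, and their total failure probability is at most $d^{-10}$.

\paragraph{Step 1: fluctuation of the signs.} For a fixed tensor $\Delta'$ with $\ninf{\Delta'}\le CD$, put
\[
F[\Delta']=I\{\sign(\Delta'-\xi)-\sign(-\xi)\}-h_0\Delta'.
\]
Its entries are independent, with mean $O(\delta^2)$ and variance $O(\delta/p)$. For a fixed bounded $g$ and a fixed $0<\tau\le\sigma/2$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
|\Av(F[\Delta']g)|\le C\delta^{3/2},\qquad\Av\big(I\one\{|\xi-\Delta'|\le\tau\}\big)\le C(\tau/\sigma+\delta^2),
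\end{equation}
except with probability $e^{-C'd\log d}$. The same bounds hold for $\Av_v$, except with probability $d^{-C'}$. Here $C'$ can be any constant, at the cost of enlarging $C$. At an entry where $|\Delta-\Delta'|\le\tau$,
\begin{equation}\label{eq:bracket}
|F-F[\Delta']|\le2I\,\one\{|\xi-\Delta'|\le\tau\}+\tau/\sigma .
\end{equation}
By Lemma~\ref{lem:atoms}, the tensors with ranks at most $2r_k$ and sup-norm at most $KD$ have a $\sigma\delta^2$-net in the sup-norm of size $e^{Cd\log d}$. A union bound over this net and over the sign patterns gives $\ncut F\le C\delta^{3/2}$ at all times $l\ge l_1$.

\paragraph{Step 2: most slices.} Duality and Lemmas~\ref{lem:atoms} and~\ref{lem:geom}(a) give
\[
\|\cP_*F\|_1\le C\delta^{3/2},\qquad\|\cP_*(G-G^\circ)\|_1\le C\alpha,\qquad\|(\cP_T-\cP_*)G\|_1\le C\ncut G\,\beta\le C\delta\beta .
\]
Insert $G=G_*+h_0\Delta+F+(G-G^\circ)$ into \eqref{eq:step} and use Lemma~\ref{lem:geom}(b). This gives
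\[
\|R^+\|_1\le(1-\eta h_0)\|R\|_1+C(\sigma\alpha+D\beta^{1/2}).
\]
Insert the same decomposition into \eqref{eq:x}, using $\Av_v|G-G_*|\le C\delta$ and $\ninf{\widetilde w_k-w_k^*}\le C\beta$. This gives
\begin{equation}\label{eq:Rv}
R_v^+=(1-\eta h_0)R_v-\eta\Phi_v+O(\sigma\alpha+D\beta),\qquad \Phi_v=\Av_v(Fw_k^*)+\Av_v\big(G_*(\widetilde w_k-w_k^*)\big).
\end{equation}
Multiplying by signs that depend only on $\omega_k$ and applying Lemma~\ref{lem:atoms}, we obtain
\[
\Av_i|\Phi_{(k,i)}|\le C(\ncut F+\beta\ncut{G_*})\le C\delta\beta^{1/2}.
\]
Choose an integer $M\le C\log d$ with $(1-\eta h_0)^M\le\beta$, and iterate both recursions. For $l\ge l_1+M$ and a constant $C_5\geq1$,
\[
\|R\|_1\le C(\sigma\alpha+D\beta^{1/2}),\qquad\Av_i\big(|R_{(k,i)}|-C_5\sigma\alpha\big)_+\le CD\beta^{1/2}.
\]
Put $t_0=C_5\sigma\alpha+D\beta^{1/8}$ and $t_s=\Gamma^st_0$, with a new large constant $\Gamma$ on which the constants $C$ do not depend. Let $S_s(l)=\{v:|R_v(l)|>t_s\}$. By Markov's inequality, for $l\ge l_1+M$,
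\begin{equation}\label{eq:a}
a:=\mes S_s(l)+\delta^{1/4}\le C\beta^{1/4},\qquad\text{so that } D\sqrt a\le Ct_0 .
\end{equation}

\paragraph{Step 3: removing one slice from $\Lambda$.} For $v=(k,i)$, let $\Lambda^{(v)}=-\cP_*(G_*(1-\one_v))/h_0$. It does not depend on the data in $v$. Let $Q_k^*$ be the projector $Q_k$ of Appendix~\ref{app:tech} at $T^*$. The matrix entries of $\cP_*-Q_k^*$ are bounded by
\[
\frac C{d^*}\Big(1+\sum_{j\ne k}d_j\one\{\omega_j=\omega'_j\}\Big).
\]
So each entry of $(\cP_*-Q_k^*)(G_*\one_v)$ is a sum of independent centered terms of size $O(d/n)$, with total variance $O(d/(nd_k))$. By Bernstein's inequality, all these entries are $O(\delta\beta)$. Together with (E2), this gives
\begin{equation}\label{eq:loo}
\Lambda=\Lambda^{(v)}+\one_v\ip{g_v}{w_k^*}+O(D\beta),\qquad|g_v|\le CD .
\end{equation}
Condition on the data outside $v$, on the event $\ninf{\Lambda^{(v)}}\le CD$. A union bound gives the slice version of \eqref{eq:bern} for all
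\[
\Delta'=\Lambda^{(v)}+\ip x{w_k^*},
\]
with $x$ in a $\sigma\delta^2$-net of $\{|x|\le CD\}$, with $g$ a coordinate of $w_k^*$, and with $\tau=Ct_s$, $s\le L$. Under the same conditioning, Bernstein's inequality gives
\begin{equation}\label{eq:indep}
\Big|\Av_v\Big(G_*\,\Sigma_k^{-1}\Av_{i'}\big[u_k^*(i')\Lambda^{(v)}(i',\cdot)\big]\Big)\Big|\le C\delta D/\theta\le C\delta\beta .
\end{equation}

\paragraph{Step 4: all slices.} Let $l\ge l_1+M$ and $B=CD$, with $C$ large, and let $v\notin\cE(S_s(l),B)$. Take the net point $x$ nearest to $g_v+R_v$, and form $\Delta'$ as above.

By \eqref{eq:R} and \eqref{eq:loo}, $|\Delta-\Delta'|\le Ct_s$ at the entries of $v$ that do not touch $S_s(l)$, so \eqref{eq:bracket} applies there. At the other entries, $|F-F[\Delta']|\le2W^{[-B,B]}+C\delta$, and these entries form a fraction at most $a$ of the slice. By \eqref{eq:bern}, \eqref{eq:touch} and \eqref{eq:a},
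\[
|\Av_v(Fw_k^*)|\le C(\delta^{3/2}+t_s/\sigma+\delta a)\le Ct_s/\sigma .
\]
Next, $\widetilde w_k-w_k^*$ is the sum of the function multiplying $G_*$ in \eqref{eq:indep} and
\[
X=\Sigma_k^{-1}\Av_{i'}\big[u_k^*(i')(\Lambda-\Lambda^{(v)}+R)(i',\cdot)\big].
\]
The function $X$ has bounded rank, and $\theta\ninf X\le CD$. By \eqref{eq:R} and \eqref{eq:loo}, $\theta|X|\le Ct_s$ at entries that do not touch $S_s(l)$. Hence \eqref{eq:cross}, \eqref{eq:a} and $\zeta/\theta\le\nu/\sigma$ give $|\Av_v(G_*X)|\le Ct_s/\sigma$.

Thus $|\Phi_v|\le Ct_s/\sigma$, and \eqref{eq:Rv} becomes
\[
|R_v^+|\le(1-\eta h_0)|R_v|+Ct_s .
\]
We always have $|R_v|\le CD$. So $M$ consecutive non-exceptional steps bring $|R_v|$ below $t_{s+1}$, provided $\Gamma$ is large. For $l\ge l_1+(s+2)M$, it follows that
\[
\mes S_{s+1}(l)\le CM\delta^{1/2}\max_{l-M\le l'<l}\mes S_s(l')\le d^{-\varepsilon/5}\max_{l-M\le l'<l}\mes S_s(l').
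\]
Hence $S_L(l)$ is empty for $l\ge l_1+(L+1)M$. By \eqref{eq:R}, $\ninf R\le Ct_L$, which is the claimed expansion.

\paragraph{Step 5: normality.} The variable $\Lambda(\omega)$ is a sum of independent centered terms, each of size $O(\sigma d/n)$. Its variance is $\|\cP_*e_\omega\|_{\rm F}^2/(h_0^2p)\ge c\sigma^2d/n$. The Lindeberg theorem applies, and the remainder in the expansion is $o(\sigma\sqrt{d/n})$.

For the plug-in version, the kernel bounds in Lemma~\ref{lem:geom}(a) give $\|\cP_{T_l}e_\omega\|_{\rm F}^2=\|\cP_*e_\omega\|_{\rm F}^2+O(\beta d/d^*)$. Up to an error $\alpha n$, the number of residuals in $[-t,t]$ lies between the two numbers $\#\{\omega'\in\Omega:|\xi(\omega')|\le t\mp KD\}$. Since $KD=o(t)$ and $\alpha=o(t/\sigma)$, Bernstein's inequality shows that this number is $h_0tn(1+o_P(1))$.\qed

\section{Technical Lemmas}\label{app:tech}

\begin{lemma}\label{lem:atoms}
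A tensor $X$ with Tucker ranks $(R_1,\dots,R_m)$ is a sum of $\prod_kR_k$ terms $a\,f_1\otimes\dots\otimes f_m$ with $|a|\le\ninf X$ and $\ninf{f_k}\le1$. In particular, $|\ip GX|\le\big(\prod_kR_k\big)\ncut G\ninf X$ for every $G$.
\end{lemma}

\begin{proof}
This is the classical maximal volume argument. In a basis matrix of the mode-$k$ column space, choose the $R_k$ rows whose determinant is largest in absolute value. Change the basis so that these rows form the identity matrix. By Cramer's rule, all entries of the new basis lie in $[-1,1]$. The coefficients of $X$ in the product of these bases are entries of $X$.
\end{proof}

Let $X$ satisfy $\ninf{X-T^*}\le c\theta$. Let $u$ and $w$ collect the leading $r_k$ left and right singular functions of its mode-$k$ matricization. Let $P_k$ be the projector with kernel $u(i)^\top u(i')$, acting on $\omega_k$. Let $Q_k$ be the projector with kernel $w(\omega_{-k})^\top w(\omega_{-k}')$, acting on $\omega_{-k}$. Kernels are taken with respect to averaging. At a tensor $T$ of rank $\mathbf r$, the tangent projector is (Koch and Lubich, 2010)
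\[
\cP_T=\prod_kP_k+\sum_k(\Id-P_k)Q_k .
\]
Its range consists of tensors of bounded rank, and contains the range of every $Q_k$.

\begin{lemma}\label{lem:geom}
Let $T$ and $T'$ have Tucker ranks at most $\mathbf r$, and let $T$, $T'$ and $X$ be within $c\theta$ of $T^*$ in the sup-norm, for a small constant $c$.
\begin{enumerate}
\item[(a)] The singular functions $u,w$ of $X$ are bounded by $C$. The kernels of $P_k$ and $Q_k$ at $X$ differ from those at $T'$ by at most $C\ninf{X-T'}/\theta$. Hence, as operators for the sup-norm, $\|\cP_T\|\le C$ and $\|\cP_T-\cP_{T'}\|\le C\ninf{T-T'}/\theta$.
\item[(b)] $\ninf{(\Id-\cP_T)(T'-T)}\le C\ninf{T'-T}^2/\theta$.
\item[(c)] If $Z$ is tangent at $T$ and $\ninf Z\le c\theta$, then $\ninf{\mathrm{HOSVD}_{\mathbf r}(T+Z)-T-Z}\le C\ninf Z^2/\theta$.
\item[(d)] For every $G$, $\ninf{\cP_TG-\sum_kQ_kG}\le C\ncut G$, where $Q_k$ is taken at $T$. Moreover, $Q_kG=\ip{\Av_v(Gw)}w$ on the slice $v=(k,i)$.
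\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Weyl's inequality, the diagonal matrix $\Sigma$ of the leading $r_k$ singular values of $X$ has entries at least $\theta/2$. Since $u(i)=\Sigma^{-1}\Av_{(k,i)}(Xw)$, we get $|u|\le C\ninf X/\theta\le C$. The same argument bounds $w$.

Put $e=\ninf{X-T'}/\theta$, and mark the objects of $T'$ by a prime. Replacing $X$ by $T'$ in the formula for $u$ gives $u=Au'+O(e)$ uniformly, for a square matrix $A$. Orthonormality gives $AA^\top=\Id+O(e)$, and hence $A^\top A=\Id+O(e)$. So the kernels of $P_k$ and $P_k'$ differ by $O(e)$. The proof for $Q_k$ is the same.

(b) Put $e=\ninf{T'-T}/\theta$ and $P_k^\perp=\Id-P_k$. Operators acting on different modes commute, and $P_k^\perp T'=(P_k'-P_k)T'$. So, for $j\ne k$,
\[
P_j^\perp P_k^\perp T'=(P_j'-P_j)(P_k'-P_k)T'=O(e^2\theta).
\]
Let $A_k=\prod_{j\ne k}P_j-Q_k$. Expanding $T'=\prod_k(P_k+P_k^\perp)T'$ gives
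\[
T'-\cP_TT'=\sum_kA_kP_k^\perp T'+O(e^2\theta).
\]
The operator $A_k$ acts on $\omega_{-k}$ and annihilates $T$. Hence $A_kP_k^\perp T'=(P_k'-P_k)A_k(T'-T)=O(e^2\theta)$. Finally, $\cP_TT=T$.

(c) Write $Z=Z_0+\sum_kZ_k$, with $Z_0=\prod_kP_kZ$ and $Z_k=P_k^\perp Q_kZ=\ip{z_k(\omega_k)}w$. Here $|z_k|\le C\ninf Z$. Let $B_k$ act on mode $k$ with kernel $z_k(i)^\top\Sigma^{-1}u(i')$, where $u,\Sigma,w$ belong to $T$. Then $B_kT=Z_k$, and the kernel is $O(\ninf Z/\theta)$. The tensor
\[
T''=\prod_k(\Id+B_k)(T+Z_0)
\]
has rank at most $\mathbf r$, and $T''=T+Z+O(\ninf Z^2/\theta)$. Let $\widehat P_k$ and $P_k''$ be the projectors of $T+Z$ and $T''$. By (a),
\[
\mathrm{HOSVD}_{\mathbf r}(T+Z)-T''=\prod_k\widehat P_k\,(T+Z-T'')+\Big(\prod_k\widehat P_k-\prod_kP_k''\Big)T''=O(\ninf{T+Z-T''}).
\]

(d) We have $\cP_T-\sum_kQ_k=\prod_kP_k-\sum_kP_kQ_k$. For each fixed $\omega$, the kernel of this operator is a bounded tensor of bounded rank. Apply Lemma~\ref{lem:atoms}. The formula for $Q_kG$ is the definition of $Q_k$.
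\end{proof}

\begin{lemma}[Tropp, 2012, 2016]\label{lem:matrix}
Let $Z_i$ be independent centered $N_1\times N_2$ random matrices. Put $\ell=\log(N_1+N_2)$ and $\mathsf v=\max\{\|\sum_i\EE Z_iZ_i^\top\|,\|\sum_i\EE Z_i^\top Z_i\|\}$. If $\|Z_i\|\le1$ almost surely, then for every $x>0$, with probability at least $1-e^{-x}$,
\[
\Big\|\sum_iZ_i\Big\|\le C\big(\sqrt{\mathsf v(\ell+x)}+\ell+x\big).
\]
Without the boundedness assumption,
\[
\EE\Big\|\sum_iZ_i\Big\|\le C\sqrt{\mathsf v\ell}+C\ell\,\big(\EE\max_i\|Z_i\|^2\big)^{1/2}.
\]
The constant $C$ is absolute.
\end{lemma}

\end{document}
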